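\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Hardy's inequality in a general smooth domain]{Hardy's inequality and its exceptional exponents for H\"ormander vector fields in smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for any system of H\"ormander vector fields, the $L^p$ Hardy inequality with the Carnot--Carath\'eodory distance to the boundary holds on every bounded smooth domain whenever $p>1$ is not an integer. Characteristic points are unrestricted, and the complement need not be uniformly fat. In a Carnot group, the inequality fails exactly when $p$ is a local codimension of a blow-up of the complement. If the group has layers $V_1,\dots,V_s$, the exponents at which it fails on some smooth domain are precisely the integers from $2$ to $\sum_{j<s/2}j\dim V_j$. In particular, the $L^2$ inequality holds on all smooth domains if and only if the step is at most two. A boundary of class $C^s$ suffices for our results, whereas $C^{s-1,\alpha}$ with $\alpha<1$ does not.
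\end{abstract}
\maketitle

\section{Introduction}

Consider smooth vector fields $X=(X_1,\dots,X_m)$ satisfying H\"ormander's bracket condition, and a bounded smooth domain $\Omega$. Write $d_\Omega(x)$ for the Carnot--Carath\'eodory distance from $x$ to the complement of $\Omega$. For $1<p<\infty$, Hardy's inequality asks for a constant $C$ such that
\begin{equation}\label{eq:H}\tag{$\mathrm H_p$}
\int_\Omega\frac{|u|^p}{d_\Omega^{\,p}}\,\mathrm dx\leq C\int_\Omega|Xu|^p\,\mathrm dx\qquad\text{for all }u\in C_c^\infty(\Omega).
\end{equation}
We address three questions.
\begin{enumerate}
\item Does smoothness of $\Omega$ imply \eqref{eq:H}?
\item For a given smooth domain in a Carnot group, at which exponents does \eqref{eq:H} fail?
\item For a given Carnot group, which exponents work for all smooth domains, and how much smoothness is needed?
\end{enumerate}

\subsection{Question $(1)$}
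For the Euclidean gradient, \eqref{eq:H} holds for all $p>1$ on bounded Lipschitz domains \cite{Necas}. More generally, it holds when the complement is \emph{uniformly $p$-fat}, meaning that it carries a fixed proportion of the $p$-capacity of every small ball centered on the boundary \cite{Ancona,Lewis,Wannebo}. This criterion was extended to metric spaces by Bj\"orn, MacManus and Shanmugalingam \cite{BMS}, and developed for H\"ormander vector fields by Danielli, Garofalo and Phuc \cite{DGP}. In Carnot groups of step two, $C^{1,1}$ domains have uniformly $p$-fat complement for all $p>1$ \cite{CG,MM}, so the answer there is positive. Explicit constants for convex sets in Heisenberg groups are studied in \cite{Ruszkowski,BCT}.

In higher step this approach breaks down at characteristic points, where all the $X_j$ are tangent to $\partial\Omega$. Near such a point the complement of a smooth domain can be a thin cusp for the intrinsic metric. Hansen and Hueber \cite{HH} showed that the point can even be irregular for the Dirichlet problem. Hardy inequalities are also known when the complement is uniformly thin, and when a uniformly thin set is removed from a domain with uniformly thick complement; see Koskela and Zhong \cite{KZ} and Lehrb\"ack \cite{Lehrback}. A solid cusp, however, is thin at some scales and thick at smaller ones. To our knowledge, Question (1) has remained unanswered for general smooth domains beyond step two.

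Theorem \ref{thm:nonint} gives a positive answer for every H\"ormander system and every non-integer $p$. At integer exponents the answer is negative in general.

\subsection{Question $(2)$}
Koskela and Zhong \cite{KZ} found a necessary condition for \eqref{eq:H}: locally, the complement must have Hausdorff codimension less than $p$ or Assouad codimension greater than $p$. The complement of a smooth domain has codimension zero, so this condition gives no information when applied to the domain itself.

The relevant sets are the limits of the complement under intrinsic dilations about moving boundary points. We show that these limits are locally semialgebraic, although the boundary is merely $C^s$, and that their local codimensions are integers. Theorem \ref{thm:char} states that \eqref{eq:H} fails at exactly these integers.

\subsection{Question $(3)$}
Theorem \ref{thm:all} determines the exceptional exponents of every Carnot group from the dimensions of its layers. In the Engel group, for instance, \eqref{eq:H} holds on all bounded smooth domains if and only if $p\neq2$. Proposition \ref{prop:sharp} shows that the restriction of failure to integer exponents disappears for every H\"older class of order less than $s$.

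\section{Setting and main results}\label{sec:setting}
\subsection{Setting}
\subsubsection{Vector fields and domain}
For a word $I=(i_1,\dots,i_l)$, let $X_I=[X_{i_1},[\dots,X_{i_l}]]$ and $|I|=l$. Fix an integer $s\geq2$.

\begin{assumption}[Vector fields]\label{ass:X}
The fields $X_1,\dots,X_m$ are $C^\infty$ on a connected open set $U\subset\R^n$, and the brackets $X_I$ with $|I|\leq s$ span $\R^n$ at each point of $U$.
\end{assumption}

The distance $d(x,y)$ is the infimum of the times needed to join $x$ to $y$ in $U$ by a solution of $\dot\gamma=\sum_ja_j(t)X_j(\gamma)$ with $|a(t)|\leq1$. We set $d_\Omega=d(\cdot,U\setminus\Omega)$.

\begin{assumption}[Domain]\label{ass:Omega}
The set $\Omega$ is nonempty, open and relatively compact in $U$. It is of class $C^s$: near each boundary point, $\Omega=\{f>0\}$ with $f\in C^s$ and $\nabla f\neq0$.
\end{assumption}

\begin{notation}\
\begin{itemize}
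\item (Balls) $B(x,r)$ is the open $d$-ball, and $\dist$ is the Euclidean distance.
\item (Measure) $|A|$ is the Lebesgue measure of $A$, and $\av_Au=|A|^{-1}\int_Au$.
\item (Separation) A set is $r$-separated if its points are at mutual distance at least $r$.
\item (Limits of sets) For $K\subset\R^n$ closed and nonempty, $E_k\to K$ means that $\dist(\cdot,E_k)\to\dist(\cdot,K)$ locally uniformly. Every sequence of sets containing $0$ has a convergent subsequence.
\end{itemize}
\end{notation}

\subsubsection{Carnot groups}
A Carnot group $\G$ of step $s$ is identified, through the exponential map, with its stratified Lie algebra $V_1\oplus\dots\oplus V_s=\R^n$. We use a basis $e_1,\dots,e_n$ with $e_i\in V_{w_i}$ and $1=w_1\leq\dots\leq w_n=s$. The product $\xi\cdot\eta$ is polynomial, and left and right translations have Jacobian one. The dilations $\delta_re_i=r^{w_i}e_i$ are automorphisms with Jacobian $r^Q$, where $Q=\sum_iw_i$.

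Let $Z=(Z_1,\dots,Z_m)$ be the left-invariant fields given by a basis of $V_1$, with distance $d_\G$ and balls $B_\G$. When we speak of a domain in $\G$, we take $U=\G$ and $X=Z$. Since $s\geq2$, we have $m\geq2$. Define
\begin{equation}\label{eq:pstar}
p_*:=\sum_{1\leq j<s/2}j\dim V_j .
\end{equation}
Thus $p_*=0$ in step two, and $p_*=m$ in steps three and four.

\begin{defn}[Blow-ups]\label{def:blowup}
Let $\Omega\subset\G$ be bounded and open. A \emph{blow-up} of its complement is a limit
$$K=\lim_{k\to\infty}\delta_{1/r_k}\big(x_k^{-1}\cdot(\G\setminus\Omega)\big),\qquad x_k\in\partial\Omega,\quad r_k\to0 .$$
With $\dim_\G$ the Hausdorff dimension for $d_\G$, we set
$$\Sigma(\Omega):=\big\{Q-\dim_\G(K\cap O):\ K\text{ a blow-up},\ O\text{ an open Euclidean ball meeting }K\big\}.$$
\end{defn}

\subsection{Main results}
\subsubsection{General vector fields}

\begin{thm}[Non-integer exponents]\label{thm:nonint}
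Under Assumptions \ref{ass:X} and \ref{ass:Omega}, the inequality \eqref{eq:H} holds for every non-integer $p\in(1,\infty)$.
\end{thm}

The ranks of the spaces spanned by the brackets may vary from point to point, and nothing is assumed about the characteristic set.

\subsubsection{Carnot groups}

\begin{thm}[Exceptional exponents of a domain]\label{thm:char}
Let $\G$ have step $s$ and let $\Omega\subset\G$ satisfy Assumption \ref{ass:Omega}. Then $\Sigma(\Omega)\subset\{0,1,\dots,p_*\}$. For $1<p<\infty$, the inequality \eqref{eq:H} holds if and only if $p\notin\Sigma(\Omega)$.
\end{thm}

\begin{thm}[Exceptional exponents of a group]\label{thm:all}
Let $1<p<\infty$. There is a bounded $C^\infty$ domain in $\G$ on which \eqref{eq:H} fails if and only if $p$ is an integer and $p\leq p_*$.
\end{thm}

These results go beyond uniform fatness in every group of step at least three. Indeed, take a smooth domain on which the inequality fails at $p_*$. Uniform $p$-fatness implies uniform $q$-fatness for $q\geq p$, so by \cite{DGP} the complement is not uniformly $p$-fat for any $p\leq p_*$. Yet \eqref{eq:H} holds at all non-integer exponents in this range.

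\begin{rem}[A Hessian test]
Let $s=3$ and $x_0\in\partial\Omega$. Suppose that all $Z_if$ and $[Z_i,Z_j]f$ vanish at $x_0$, and that $H=(Z_iZ_jf(x_0))$ is positive semidefinite of rank $l\geq2$. Writing $\xi'$ for the first layer of $\xi$, we have
$$f(x_0\cdot\delta_r\xi)=\tfrac12r^2\langle H\xi',\xi'\rangle+r^3P(\xi)+o(r^3),$$
where the polynomial $P$ is linear and nonzero on $V_3$. A blow-up at $x_0$ lies in the subgroup $N=\{H\xi'=0\}$ and contains $N\cap\{P<0\}$. By \eqref{eq:coset} and Corollary \ref{cor:dim} below, $l\in\Sigma(\Omega)$. For example, the $L^2$ inequality fails on the Euclidean shell $\{1<|\xi|<2\}$ in the Engel group: take $x_0=e_n$.
\end{rem}

The last result shows that the order of smoothness cannot be lowered.

\begin{prop}[Less regular domains]\label{prop:sharp}
Let $\G$ have step $s$. For every $\alpha\in(0,1)$ and every real $p\in(1,m]$, there is a bounded $C^{s-1,\alpha}$ domain in $\G$ on which \eqref{eq:H} fails.
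\end{prop}

\textbf{Outline of the article.} Section \ref{sec:size} gives matching upper and lower bounds for the size of semialgebraic sets in a Carnot group. Section \ref{sec:local} deduces that each small boundary ball is either thick or thin, and proves Theorem \ref{thm:nonint} by a recursion over scales. Theorems \ref{thm:char} and \ref{thm:all} are proved in Section \ref{sec:exceptional}, and Proposition \ref{prop:sharp} in Section \ref{sec:sharp}. The Appendix contains a standard lemma on rescaled distances.

\section{Size of semialgebraic sets in a Carnot group}\label{sec:size}
\subsection{Preliminary results}
A semialgebraic set has \emph{complexity at most $D$} if it is a Boolean combination of at most $D$ polynomial inequalities of degree at most $D$. The complexity of a map is that of its graph. We use three known facts. All bounds in them depend only on $D$ and the ambient dimension $N$.
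\begin{itemize}
\item[(S1)] Projections, closures and derivatives preserve semialgebraicity. A semialgebraic family of nonempty sets has a semialgebraic selection. Finitely many semialgebraic sets and maps admit a compatible finite partition into semialgebraic $C^1$ cells on which the maps are $C^1$. A function of one variable is monotone on the intervals of such a partition. These operations preserve bounded complexity \cite[Chapters 2, 3, 6, 7]{vdD}.
\item[(S2)] A subset of $[0,1]^N$ of complexity at most $D$ and dimension at most $a$ meets at most $CM^a$ cubes of the grid of side $1/M$. In particular, its Euclidean Hausdorff measure $\mathcal H^a$ is bounded \cite[Chapter 5]{YC}.
\item[(S3)] A Hausdorff limit of compact sets of complexity at most $D$ is semialgebraic of bounded complexity \cite{Brocker,LS}.
\end{itemize}

Let $H^j_y$ be the left translate to $y\in\G$ of $V_1\oplus\dots\oplus V_j$, with $H^0_y=\{0\}$. For a linear subspace $T\subset\R^n$, put
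$$\kappa(y,T):=\sum_{j=0}^{s-1}\big(n-\dim(T+H^j_y)\big)\in\{0,\dots,Q\}.$$
For a nonempty semialgebraic set $A$, let $\kappa(A)$ be the minimum of $\kappa(y,T_yS)$ over all semialgebraic $C^1$ submanifolds $S\subset A$, points included, and all $y\in S$.

The number $Q-\kappa(y,T_yS)$ is the one in Gromov's dimension formula for generic submanifolds \cite[0.6.B]{Gromov}, and is the pointwise degree of Magnani and Vittone \cite{MV}. What we need in addition is uniformity over singular sets and stability under approximation.

If $\mathfrak h$ is a graded subalgebra and $A$ is a nonempty, relatively open, semialgebraic subset of a coset $\xi\cdot\mathfrak h$, then left invariance gives
\begin{equation}\label{eq:coset}
\kappa(A)=\sum_{j=1}^sj\,\big(\dim V_j-\dim(\mathfrak h\cap V_j)\big).
\end{equation}

\subsection{Upper bound}
The proof below uses semialgebraic sections, as in Yomdin's quantitative Sard theory \cite{YC}.

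\begin{prop}[Tubes]\label{prop:tube}
Let $A\subset[-R,R]^n$ be nonempty and of complexity at most $D$. There is $C=C(\G,D,R)$ such that
$$\big|\{\xi:d_\G(\xi,A)<t\}\big|\leq Ct^{\kappa(A)},\qquad0<t\leq1 .$$
\end{prop}

\begin{proof}
Take a cube $J\supset B_\G(0,1)$ and set $\Psi(y,\eta)=y\cdot\delta_t\eta$. The tube lies in $\Psi(A\times J)$. By (S1), there is $Y\subset A\times J$, of complexity bounded independently of $t$, which $\Psi$ maps bijectively onto $\Psi(A\times J)$. Then $\dim Y\leq n$, so $\mathcal H^n(Y)\leq C$ by (S2). Partition $A$ into $C^1$ cells $S$, and $Y$ into $C^1$ cells each contained in some $S\times J$. Cells of dimension less than $n$ have null image. By the area formula, it suffices to prove that
\begin{equation}\label{eq:jac}
\big|\det(D\Psi\,v_1,\dots,D\Psi\,v_n)\big|\leq Ct^{\kappa(A)}
\end{equation}
at each $(y,\eta)\in S\times J$, for all unit vectors $v_1,\dots,v_n\in T_yS\times\R^n$.

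Translations have Jacobian one, so we may replace $\Psi$ by
$$(\tilde y,\tilde\eta)\mapsto(y^{-1}\cdot\tilde y)\cdot\delta_t(\tilde\eta\cdot\eta^{-1}).$$
Let $T$ be the left translate of $T_yS$ to the origin. The differential of this map at $(y,\eta)$ sends each $v_l$ to $\tau_l+\delta_t\zeta_l$, with $\tau_l\in T$ and $|\tau_l|+|\zeta_l|\leq C$. By multilinearity, the determinant is a sum of boundedly many terms, each a bounded multiple of
$$t^{w_{i_1}+\dots+w_{i_b}}\det(\tau_{l_1},\dots,\tau_{l_{n-b}},e_{i_1},\dots,e_{i_b}).$$
In a nonzero term, the vectors $e_{i_1},\dots,e_{i_b}$ span $\R^n$ modulo $T$. For each $j\geq0$, at least $n-\dim(T+H_0^j)$ of them must therefore have weight greater than $j$. Summing over $j$ gives $w_{i_1}+\dots+w_{i_b}\geq\kappa(y,T_yS)\geq\kappa(A)$. This proves \eqref{eq:jac}.
\end{proof}

\subsection{Lower bound}
A sequence of finite sets can approximate any compact set, so lower bounds on size do not usually pass from a limit to its approximants. They do when the complexity is bounded.

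\begin{prop}[Measures on approximating sets]\label{prop:frostman}
Let $O$ be an open Euclidean ball and $A\subset O$ a nonempty semialgebraic set. Let $A_k$ be sets of uniformly bounded complexity with $\dist(\xi,A_k)\to0$ for all $\xi\in A$. Let $X^k$ be vector fields converging to $Z$ in $C^\infty_{\rm loc}$, and $d_k$ distances, both defined on open sets exhausting $\R^n$. Suppose that, for some $C_0,\rho_0>0$, all large $k$, all $\xi\in O$ and all $\rho\leq\rho_0$,
\begin{equation}\label{eq:hypdk}
\begin{gathered}
d_k\Big(\xi,\exp\Big(\sum_{|I|\leq s}t_IX_I^k\Big)\xi\Big)\leq C_0\rho\quad\text{if all }|t_I|\leq\rho^{|I|},\\
\big|\{d_k(\xi,\cdot)\leq\rho\}\big|\leq C_0\rho^Q .
\end{gathered}
\end{equation}
Then there are $C>0$ and, for all large $k$, probability measures $\mu_k$ on $A_k\cap O$ such that
$$\mu_k(F)\leq C\rho^{\,Q-\kappa(A)}$$
for every $\rho>0$ and every Borel set $F$ of $d_k$-diameter at most $\rho$.
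\end{prop}

\begin{proof}
Choose $S\subset A$ and $y\in S$ attaining $\kappa:=\kappa(A)$, and let $a=\dim S$. If $a=0$, then $\kappa=Q$ and a Dirac mass will do. Assume $a\geq1$. Parametrize $S$ near $y$ by a semialgebraic $C^1$ immersion $\gamma$ of a closed cube $J\subset\R^a$ centered at $0$, with $\gamma(0)=y$. By (S1), there are maps $\sigma_k:J\to A_k$ of uniformly bounded complexity with
$$\varepsilon_k:=\sup_J|\sigma_k-\gamma|\longrightarrow0 .$$
For large $k$ they take values in $O$.

\textbf{Step 1}: We choose transverse directions. Successively for $j=1,\dots,s$, pick brackets of length $j$ whose values at $y$ form a basis of $T_yS+H_y^j$ modulo $T_yS+H_y^{j-1}$. This gives $Z_{I_1},\dots,Z_{I_b}$ with $b=n-a$ and $\sum_l|I_l|=\kappa$. The matrix $L$ with columns $D\gamma(0),Z_{I_1}(y),\dots,Z_{I_b}(y)$ is invertible. Set
$$\Theta_k(v,t):=\exp\Big(\sum_{l=1}^bt_lX^k_{I_l}\Big)\sigma_k(v).$$
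The flows converge in $C^1$ jointly in $t$ and the starting point. We can therefore shrink $J$ and fix $\tau,\eta\in(0,1)$ so that, for large $k$,
\begin{equation}\label{eq:DTheta}
\|D\Theta_k(v,t)-L\|\leq\frac1{2\|L^{-1}\|}
\end{equation}
whenever $t\in[-\tau,\tau]^b$, $\sigma_k$ is $C^1$ near $v\in J$, and $|D\sigma_k(v)-D\gamma(v)|\leq\eta$.

\textbf{Step 2}: We find a cube of fixed size on which the last two conditions hold. Partition $J$ into cells, with bounded complexity, so that on each open cell $\sigma_k$ is $C^1$ and $|D\sigma_k-D\gamma|$ is either everywhere at most $\eta$ or everywhere greater than $\eta$. Call the latter open cells bad.

On a line parallel to a coordinate axis, each component of $\sigma_k-\gamma$ is bounded by $\varepsilon_k$ and has boundedly many intervals of monotonicity. Fubini's theorem gives $\int_J|D\sigma_k-D\gamma|\leq C\varepsilon_k$. Hence the total volume of the bad cells tends to zero.

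Divide $J$ into $M^a$ equal closed cubes. By (S2), at most $CM^{a-1}$ of them meet a cell of dimension less than $a$. Fix $M>C$. Then some cube $J_k$ lies in a single open cell. Its volume does not depend on $k$, so that cell is not bad when $k$ is large.

\textbf{Step 3}: Let $\mu_k$ be the image under $\sigma_k$ of normalized Lebesgue measure on $J_k$. By \eqref{eq:DTheta}, the map $\Theta_k$ is injective on the convex set $J_k\times[-\tau,\tau]^b$, with Jacobian bounded below independently of $k$.

Let $F$ have $d_k$-diameter at most $\rho\leq\min(\tau,\rho_0/(1+C_0))$, and put $V=J_k\cap\sigma_k^{-1}(F)$. We may assume that there is a point $\xi\in\sigma_k(V)$. By \eqref{eq:hypdk},
$$\Theta_k\Big(V\times\prod_{l=1}^b[-\rho^{|I_l|},\rho^{|I_l|}]\Big)\subset\{d_k(\xi,\cdot)\leq(1+C_0)\rho\}.$$
Comparing volumes gives $|V|\rho^\kappa\leq C\rho^Q$, as required. For larger $\rho$, use $\mu_k(F)\leq1$ and $\kappa\leq Q$.
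\end{proof}

\begin{cor}[Dimension]\label{cor:dim}
Let $A\subset\G$ be nonempty, bounded and semialgebraic. For $0<t\leq1$, a maximal $t$-separated subset of $(A,d_\G)$ has cardinality comparable to $t^{\kappa(A)-Q}$. Moreover, $\dim_\G A=Q-\kappa(A)$.
\end{cor}

\begin{proof}
The balls of radius $t/2$ about a $t$-separated set are disjoint, so Proposition \ref{prop:tube} gives both upper bounds. Proposition \ref{prop:frostman} with $A_k=A$, $X^k=Z$ and $d_k=d_\G$ gives both lower bounds, by the mass distribution principle.
\end{proof}

\section{A local Hardy inequality: proof of Theorem \ref{thm:nonint}}\label{sec:local}
Section \ref{sec:prelim} states a local inequality for vector fields modelled on a Carnot group. It is proved in Sections \ref{sec:dicho} and \ref{sec:recursion}. Section \ref{sec:lifting} reduces the general case to it.

\subsection{Preliminary results}\label{sec:prelim}
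Under Assumption \ref{ass:X}, the distance $d$ induces the Euclidean topology. Locally uniformly in $x$, and for small $r$, we have the estimate of Nagel, Stein and Wainger \cite{NSW},
\begin{equation}\label{eq:NSW}
d\Big(x,\exp\Big(\sum_{|I|\leq s}t_IX_I\Big)x\Big)\leq Cr\qquad\text{if all }|t_I|\leq r^{|I|},
\end{equation}
and Jerison's Poincar\'e inequality \cite{Jerison} (see also \cite[Theorem 2.1]{DGP}): for $1\leq q<\infty$, smooth $u$ and $B=B(x,r)$,
\begin{equation}\label{eq:poincare}
\int_B|u-\av_Bu|^q\leq C_q\,r^q\int_B|Xu|^q .
\end{equation}

\begin{defn}[Local model]
The system $X$ is \emph{modelled on $\G$ near $x_0$} if there is a smooth map $(x,\xi)\mapsto\Phi_x(\xi)$, defined near $(x_0,0)\in U\times\G$, with $\Phi_x(0)=x$ and $D\Phi_x(0)$ invertible, such that the following holds. With $\Phi_{x,r}=\Phi_x\circ\delta_r$, the fields $X_j^{x,r}:=r\,\Phi_{x,r}^*X_j$ converge to $Z_j$ in $C^\infty_{\rm loc}$ as $r\to0$, uniformly for $x$ near $x_0$.
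\end{defn}

A Carnot group is modelled on itself, with $\Phi_x(\xi)=x\cdot\xi$. The next lemma is proved in the Appendix.

\begin{lem}[Rescaled distances]\label{lem:distances}
Let $X$ be modelled on $\G$ near $x_0$. As $r\to0$, uniformly for $x$ near $x_0$,
$$d^{x,r}(\xi,\eta):=r^{-1}d(\Phi_{x,r}\xi,\Phi_{x,r}\eta)\longrightarrow d_\G(\xi,\eta)$$
locally uniformly. For fixed $R<R'$ and small $r$, we have $B(x,Rr)\subset\Phi_{x,r}(B_\G(0,R'))$. Finally, $|B(x,r)|$ is comparable to $r^Q$.
\end{lem}

Until the end of Section \ref{sec:recursion}, $X$ is modelled near $x_0$ on a group $\G$ of step $s$, and $\Omega$ is an open set of class $C^s$ near $x_0\in\partial\Omega$. Put $E=U\setminus\Omega$, and let $\Gamma$ be a small compact neighborhood of $x_0$ in $\partial\Omega$. A blow-up now means a limit of sets
$$E_k=\Phi_{x_k,r_k}^{-1}(E),\qquad x_k\in\Gamma,\quad r_k\to0 .$$

\begin{lem}[Structure of blow-ups]\label{lem:blowup}\
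\begin{enumerate}
\item If $E_k\to K$, there are compact sets $A_k\subset E_k$ of uniformly bounded complexity with $A_k\to K$. For each open Euclidean ball $O$, the set $K\cap O$ is semialgebraic, with complexity bounded in terms of $n$ and $s$.
\item There is $c_0>0$ such that, for $x\in\Gamma$ and small $r$, the ball $B(x,r)$ contains a ball of radius $2c_0r$ disjoint from $\partial\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ define $\Omega$ near $x_0$. Put $g_k=f\circ\Phi_{x_k}$, and let $T_k$ be its ordinary Taylor polynomial of degree $s$ at $0$. Define
$$F_k=r_k^{-s}\,g_k\circ\delta_{r_k},\qquad P_k=r_k^{-s}\,T_k\circ\delta_{r_k}.$$
On any bounded set, $E_k=\{F_k\leq0\}$ for large $k$. The derivatives of order $s$ of the $g_k$ are equicontinuous, and $|\delta_r\xi|\leq r|\xi|$ for $r\leq1$. Thus $F_k-P_k\to0$ locally uniformly.

Since $|\nabla g_k(0)|$ is bounded below, there are indices $i=i(k)$ with $|\partial_ig_k|\geq c>0$ on a fixed neighborhood of $0$. As $w_i\leq s$, we can choose $R_k\to\infty$ slowly and $\eta_k\to0$ so that
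\begin{equation}\label{eq:Fk}
|F_k-P_k|\leq\eta_k,\qquad|\partial_iF_k|\geq c\qquad\text{on }\{|\xi|\leq R_k+1\}.
\end{equation}

(1) Set $A_k=\{|\xi|\leq R_k+1,\ P_k(\xi)\leq-\eta_k\}\subset E_k$. Moving a point of $E_k\cap\{|\xi|\leq R_k\}$ by $2\eta_k/c$ in one of the directions $\pm e_i$ makes $F_k\leq-2\eta_k$, and so brings it into $A_k$. Hence $A_k\to K$. If $O$ meets $K$, a subsequence of $A_k\cap\overline O$ has a Hausdorff limit $K'$, and $K'\cap O=K\cap O$. Now apply (S3).

(2) Suppose that the assertion fails for $(x_k,r_k)$ with $c_0=1/k$ and $r_k\to0$. Fix a norm on the polynomials of degree at most $s$. We have $|\partial_iP_k(0)|=|\partial_iF_k(0)|\geq c$, so $\|P_k\|$ is bounded below. Along a subsequence, $F_k/\|P_k\|$ therefore converges locally uniformly to a nonzero polynomial $P$. Choose a closed $d_\G$-ball in $B_\G(0,1/2)$ on which $P$ has no zero. For large $k$, neither has $F_k$. By Lemma \ref{lem:distances}, $B(x_k,r_k)$ then contains a ball of radius comparable to $r_k$ that misses $\partial\Omega$, a contradiction.
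\end{proof}

\begin{prop}[Local inequality]\label{prop:local}
Let $1<p<\infty$. Assume that $\kappa(K\cap O)\neq p$ for every blow-up $K$ and every open Euclidean ball $O$ meeting $K$. Then there are arbitrarily small neighborhoods $W'\subset W$ of $x_0$ and a constant $C$ such that
$$\int_{W'\cap\Omega}\frac{|u|^p}{d_\Omega^{\,p}}\leq C\int_W\big(|Xu|^p+|u|^p\big)$$
for every $u\in C^\infty(U)$ vanishing on $E$.
\end{prop}

Since $\kappa$ takes integer values, the hypothesis is automatic for non-integer $p$.

\subsection{Thick and thin balls}\label{sec:dicho}
Let $\ell\geq1$ be the largest integer strictly less than $p$. Fix an open Euclidean ball $O$ and a number $\Lambda\geq2$ with $B_\G(0,2)\subset O\subset B_\G(0,\Lambda-1)$.

\begin{lem}[Alternative]\label{lem:alternative}
Under the hypothesis of Proposition \ref{prop:local}, there are $\varepsilon\in(0,1/2)$ and $M>0$ such that, for $x\in\Gamma$ and small $r$, at least one of the following holds.
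\begin{itemize}
\item \emph{(Thin ball)} Every $\varepsilon r$-separated subset of $E\cap B(x,r)$ has at most $2^{-p}\varepsilon^{p-Q}$ points.
\item \emph{(Thick ball)} There is a probability measure $\mu$ on $E\cap B(x,\Lambda r)$ with
$$\mu(B(y,\rho))\leq M(\rho/r)^{Q-\ell}\qquad\text{for all }y\text{ and all }0<\rho\leq2\Lambda r .$$
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem:blowup} and Proposition \ref{prop:tube}, there is a constant $C_1$ with the following property. For every blow-up $K$ and every $\varepsilon\leq1$, an $\varepsilon/2$-separated subset of $\{d_\G(\cdot,K\cap O)<\varepsilon/2\}$ has at most $C_1\varepsilon^{\kappa(K\cap O)-Q}$ points. Fix $\varepsilon<1/2$ with
$$C_1\varepsilon^{\lfloor p\rfloor+1-p}\leq2^{-p}.$$
If the lemma fails, there are $x_k\in\Gamma$ and $r_k\to0$ such that $B(x_k,r_k)$ is neither thin, nor thick with $M=k$. We may assume $E_k\to K$. Then $0\in K\cap O$, and $\kappa:=\kappa(K\cap O)\neq p$.

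\underline{\textbf{Case} $\kappa>p$}. Pull back an $\varepsilon r_k$-separated subset of $E\cap B(x_k,r_k)$ by $\Phi_{x_k,r_k}$. For large $k$, Lemma \ref{lem:distances} shows that the result lies in $E_k\cap B_\G(0,3/2)$ and is $\varepsilon/2$-separated for $d_\G$. As $E_k\to K$, it also lies within distance $\varepsilon/2$ of $K\cap B_\G(0,2)$. Since $\kappa\geq\lfloor p\rfloor+1$, it has at most $C_1\varepsilon^{\kappa-Q}\leq2^{-p}\varepsilon^{p-Q}$ points. So the ball is thin, a contradiction.

\underline{\textbf{Case} $\kappa<p$}. Apply Proposition \ref{prop:frostman} with $A=K\cap O$, the sets $A_k\subset E_k$ of Lemma \ref{lem:blowup}, $X^k=X^{x_k,r_k}$ and $d_k=d^{x_k,r_k}$. The hypothesis \eqref{eq:hypdk} follows by rescaling \eqref{eq:NSW} and the volume bound of Lemma \ref{lem:distances}. The image of $\mu_k$ under $\Phi_{x_k,r_k}$ is carried by $E\cap B(x_k,\Lambda r_k)$. Since $\kappa\leq\ell$, the ball is thick with a constant independent of $k$, again a contradiction.
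\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}\label{sec:recursion}
On thick balls we use the chaining argument behind pointwise Hardy inequalities, see \cite{DGP}. On thin balls we pass averages from one scale to the next, as Lehrb\"ack does for uniformly thin sets \cite{Lehrback}. One recursion accommodates both cases in any order.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Fix $q\in(\ell,p)$ and a small $r_0>0$ such that $\Gamma_0:=\{x\in\partial\Omega:d(x,x_0)\leq r_0\}\subset\Gamma$. Set $W'=B(x_0,r_0/2)$, $W=B(x_0,6\Lambda r_0)$ and $r_j=\varepsilon^jr_0$. Let $N_j$ be a maximal $r_j$-separated subset of $\Gamma_0$. For $x\in N_j$, define
$$a_j(x)=\big|\av_{B(x,r_j)}u\big|,\qquad g_j(x)=\big(\av_{B(x,3\Lambda r_j)}|Xu|^q\big)^{1/q},$$
and put
$$S_j=r_j^{Q-p}\sum_{x\in N_j}a_j(x)^p,\qquad T_j=r_j^Q\sum_{x\in N_j}g_j(x)^p .$$
Constants below do not depend on $u$ or $j$. Let
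$$h(z)=\sup_{\rho\leq4\Lambda r_0}\big(\av_{B(z,\rho)}|Xu|^q\big)^{1/q}.$$
The measure is locally doubling and $p/q>1$, so the maximal theorem gives
\begin{equation}\label{eq:maximal}
\int_{B(x_0,2r_0)}h^p\leq C\int_W|Xu|^p .
\end{equation}

\textbf{Step 1}: We show that
\begin{equation}\label{eq:sumT}
\sum_{j\geq0}T_j\leq C\int_W|Xu|^p .
\end{equation}
By Lemma \ref{lem:blowup}(2), each $B(x,r_j)$ with $x\in N_j$ contains a ball $B_{x,j}$ of radius $c_0r_j$ on which $c_0r_j\leq d(\cdot,\partial\Omega)<r_j$. A given point belongs to such balls for boundedly many $j$. For each $j$ it belongs to boundedly many of them, because $N_j$ is separated. Moreover, $g_j(x)\leq Ch$ on $B(x,r_j)$, so $r_j^Qg_j(x)^p\leq C\int_{B_{x,j}}h^p$. Summing and using \eqref{eq:maximal} proves \eqref{eq:sumT}.

\textbf{Step 2}: We show that
\begin{equation}\label{eq:thick}
a_j(x)\leq Cr_jg_j(x)\qquad\text{if }B(x,r_j)\text{ is thick}.
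\end{equation}
Put $\rho_i=2^{1-i}\Lambda r_j$. For any $x\in N_j$ and $z\in B(x,\Lambda r_j)$, we have $B(x,r_j)\subset B(z,\rho_0)\subset B(x,3\Lambda r_j)$. Telescoping \eqref{eq:poincare} with exponent one gives
\begin{equation}\label{eq:chain}
\big|u(z)-\av_{B(x,r_j)}u\big|\leq C\sum_{i\geq0}\rho_i\av_{B(z,\rho_i)}|Xu| .
\end{equation}
If the ball is thick, with measure $\mu$, then $u=0$ $\mu$-almost everywhere. By Jensen's inequality and Fubini's theorem,
\begin{align*}
\int\av_{B(z,\rho_i)}|Xu|\,\mu(\mathrm dz)&\leq C\Big(\rho_i^{-Q}\int_{B(x,3\Lambda r_j)}|Xu(y)|^q\,\mu(B(y,\rho_i))\,\mathrm dy\Big)^{1/q}\\
&\leq C\,2^{i\ell/q}g_j(x).
\end{align*}
Integrate \eqref{eq:chain} against $\mu$. The series converges because $\ell<q$, and \eqref{eq:thick} follows.

\textbf{Step 3}: We show that
\begin{equation}\label{eq:recursion}
S_{j+1}\leq\tfrac12S_j+CT_j .
\end{equation}
Assign to each $y\in N_{j+1}$ a parent $x\in N_j$ with $d(x,y)<r_j$. The Poincar\'e inequality on $B(x,2r_j)$ gives
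$$a_{j+1}(y)\leq a_j(x)+Cr_jg_j(x).$$
Every parent has at most $C\varepsilon^{-Q}$ children. If $B(x,r_j)$ is thick, \eqref{eq:thick} shows that they contribute at most $Cr_j^Qg_j(x)^p$ to $S_{j+1}$. Otherwise the ball is thin, and they contribute at most
$$2^{-p}\varepsilon^{p-Q}(\varepsilon r_j)^{Q-p}\,2^{p-1}\big(a_j(x)^p+Cr_j^pg_j(x)^p\big)\leq\tfrac12r_j^{Q-p}a_j(x)^p+Cr_j^Qg_j(x)^p .$$
This proves \eqref{eq:recursion}. Since $S_0\leq C\int_W|u|^p$, we deduce from \eqref{eq:sumT} that
\begin{equation}\label{eq:sumS}
\sum_{j\geq0}S_j\leq C\int_W\big(|Xu|^p+|u|^p\big).
\end{equation}

\textbf{Step 4}: Let $z\in W'\cap\Omega$, and choose $j\geq0$ with $r_{j+1}<d_\Omega(z)\leq r_j$. A point of $E$ nearest to $z$ belongs to $\Gamma_0$, so $z\in B(x,2r_j)$ for some $x\in N_j$. By \eqref{eq:chain},
$$\frac{|u(z)|}{d_\Omega(z)}\leq\frac{a_j(x)}{\varepsilon r_j}+Ch(z).$$
Integrating the $p$-th power over each layer $\{r_{j+1}<d_\Omega\leq r_j\}$ and summing gives
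$$\int_{W'\cap\Omega}\frac{|u|^p}{d_\Omega^{\,p}}\leq C\sum_{j\geq0}S_j+C\int_{W'}h^p .$$
The result follows from \eqref{eq:maximal} and \eqref{eq:sumS}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonint}}\label{sec:lifting}
We use the lifting and approximation theorems of Rothschild and Stein \cite[Theorems 4 and 5]{RS}. Under Assumption \ref{ass:X} with $m\geq2$, they provide, for each $x_0\in U$, smooth fields
$$\widetilde X_j=X_j+\sum_{l=1}^Nb_{jl}(x,t)\,\partial_{t_l}$$
on a product neighborhood $\widetilde U$ of $(x_0,0)$ in $\R^n\times\R^N$, whose brackets of length at most $s$ span $\R^{n+N}$. In exponential coordinates about any nearby base point, $\widetilde X_j$ equals the $j$-th generator of the free Carnot group of step $s$, plus a remainder of local degree at most zero that depends smoothly on the base point. After rescaling, this remainder is $O(r)$ in $C^\infty_{\rm loc}$. Thus $\widetilde X$ is modelled on the free group near $(x_0,0)$.

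\begin{proof}[Proof of Theorem \ref{thm:nonint}]
Adding a zero field if necessary, assume $m\geq2$. Let $p$ be a non-integer, and extend $u\in C_c^\infty(\Omega)$ by zero.

\textbf{Step 1}: Fix $x_0\in\partial\Omega$. Put $\widetilde\Omega=(\Omega\times\R^N)\cap\widetilde U$ and $\tilde u(x,t)=u(x)$. The set $\widetilde\Omega$ is $C^s$ near $(x_0,0)$, and $|\widetilde X\tilde u|(x,t)=|Xu|(x)$. A short trajectory of $X$ lifts to a trajectory of $\widetilde X$ with the same control. Hence $d_{\widetilde\Omega}(x,t)\leq d_\Omega(x)$ near $(x_0,0)$. Apply Proposition \ref{prop:local} to $\tilde u$, restrict the left side to a product neighborhood, and integrate in $t$. We obtain a neighborhood $W_0$ of $x_0$, independent of $u$, with
\begin{equation}\label{eq:patch}
\int_{W_0\cap\Omega}\frac{|u|^p}{d_\Omega^{\,p}}\leq C\int_\Omega\big(|Xu|^p+|u|^p\big).
\end{equation}

\textbf{Step 2}: Finitely many sets $W_0$ cover $\partial\Omega$, and $d_\Omega$ is bounded below on the rest of $\Omega$. So \eqref{eq:patch} holds with $\Omega$ in place of $W_0\cap\Omega$. Finally, $\int_\Omega|u|^p\leq C\int_\Omega|Xu|^p$. To see this, take finitely many small balls that cover $\overline\Omega$, have connected union, and include a ball in $U\setminus\overline\Omega$. The average of $u$ on that ball is zero, and \eqref{eq:poincare} controls the difference of the averages on any two overlapping balls.
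\end{proof}

\section{Exceptional exponents: proof of Theorems \ref{thm:char} and \ref{thm:all}}\label{sec:exceptional}
In this section $U=\G$ and $X=Z$. For $\Omega$ of class $C^s$, Lemma \ref{lem:blowup} and Corollary \ref{cor:dim} show that $\Sigma(\Omega)$ is the set of values $\kappa(K\cap O)$.

\subsection{Preliminary results}
The following lemma is a simple case of the obstruction found by Koskela and Zhong \cite{KZ}, applied after a blow-up.

\begin{lem}[Obstruction]\label{lem:obstruction}
Let $\Omega\subset\G$ be any bounded open set, $K$ a blow-up of its complement, and $d_K=d_\G(\cdot,K)$. Suppose that there are bounded open sets $O'\Subset O$ and constants $c,C>0$ such that, for small $t$,
\begin{equation}\label{eq:twosided}
|O'\cap\{d_K<t\}|\geq ct^p,\qquad|O\cap\{d_K<t\}|\leq Ct^p .
\end{equation}
Then \eqref{eq:H} fails on $\Omega$.
\end{lem}

\begin{proof}
Suppose that \eqref{eq:H} holds, and let $E_k\to K$ be the rescaled complements. By invariance under translations and dilations, the inequality holds on each $\G\setminus E_k$ with the same constant. A compact subset of $\G\setminus K$ misses $E_k$ for large $k$, and $d_\G(\cdot,E_k)\to d_K$ locally uniformly. So the inequality holds on $\G\setminus K$. By group convolution, it extends to $d_\G$-Lipschitz functions with compact support in $\G\setminus K$.

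Take $\chi\in C_c^\infty(O)$ equal to one on $O'$, and set
$$u_t=\chi\,\min\big(1,(d_K/t-1)_+\big).$$
Since $|Zd_K|\leq1$ almost everywhere, the upper bound in \eqref{eq:twosided} shows that $\int|Zu_t|^p$ stays bounded as $t\to0$. Hence $\int_{O'\setminus K}d_K^{-p}<\infty$. The same upper bound gives $|O\cap K|=0$. The lower bound then yields
$$\int_{O'\setminus K}d_K^{-p}=p\int_0^\infty|O'\cap\{d_K<t\}|\,\frac{\mathrm dt}{t^{p+1}}=\infty,$$
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}
\begin{proof}
\textbf{Step 1}: Let $p\notin\Sigma(\Omega)$. Proposition \ref{prop:local} gives \eqref{eq:patch} at every boundary point. Step 2 of the proof of Theorem \ref{thm:nonint} then gives \eqref{eq:H}.

\textbf{Step 2}: Let $p=\kappa(K\cap O_1)$ for a blow-up $K$ and a ball $O_1$. Choose balls $O''\Subset O'\Subset O\Subset O_1$ such that $O''$ contains a point at which this minimum is attained. Then $\kappa(K\cap O'')=p$.

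For small $t$, the set $O\cap\{d_K<t\}$ lies in the $t$-tube about $K\cap O_1$. Proposition \ref{prop:tube} gives the upper bound in \eqref{eq:twosided}. By Corollary \ref{cor:dim}, $K\cap O''$ contains a $t$-separated set with at least $ct^{p-Q}$ points. The balls of radius $t/2$ about them are disjoint and lie in $O'\cap\{d_K<t\}$, which gives the lower bound. By Lemma \ref{lem:obstruction}, \eqref{eq:H} fails.

\textbf{Step 3}: It remains to prove $\kappa(K\cap O)\leq p_*$ for every blow-up $K$ and every ball $O$ meeting it. Let $\mathfrak w=\bigoplus_{j\geq s/2}V_j$, a graded subalgebra, and fix $\xi\in K\cap O$. By \eqref{eq:coset}, it suffices to find a relatively open set $V\subset\mathfrak w$ with $0\in\overline V$ and $\xi\cdot V\subset K$.

Take $\xi_k\to\xi$ with $z_k:=x_k\cdot\delta_{r_k}\xi_k\notin\Omega$. Along a subsequence, $z_k$ converges to a boundary point. If $f$ defines $\Omega$ near that point, then $f(z_k)\leq0$, and Taylor's formula gives
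\begin{equation}\label{eq:exterior}
f(z_k\cdot y)\leq\langle a_k,y\rangle+C|y|^2
\end{equation}
for small $y$, with $|a_k|$ bounded above and below. Along a further subsequence, there are a fixed index $i$ and a fixed sign $\sigma$ with $\sigma\langle a_k,e_i\rangle\geq c>0$. Observe that $|\delta_r\eta|\leq r^{s/2}|\eta|$ for $\eta\in\mathfrak w$ and $r\leq1$. Observe also that $\xi\cdot\eta\in K$ whenever there are $y_k$ with $f(z_k\cdot y_k)\leq0$ and $\delta_{1/r_k}y_k\to\eta$.

\underline{\textbf{Case} $w_i\geq s/2$}. Let $b_k$ be the orthogonal projection of $\delta_{r_k}a_k$ on $\mathfrak w$. Then $|b_k|\geq cr_k^s$, and we may assume $b_k/|b_k|\to b$. For $\eta\in\mathfrak w$, \eqref{eq:exterior} gives
$$\limsup_{k\to\infty}\frac{f(z_k\cdot\delta_{r_k}\eta)}{|b_k|}\leq\langle b,\eta\rangle+\frac Cc|\eta|^2 .$$
The right side is negative on an open ball $V$ of $\mathfrak w$ whose closure contains $0$.

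\underline{\textbf{Case} $w_i<s/2$}. For $\eta\in\mathfrak w$, put $y_k=\delta_{r_k}\eta-\sigma Lr_k^{s/2}e_i$, with $L$ a large constant. By \eqref{eq:exterior},
$$f(z_k\cdot y_k)\leq r_k^{s/2}\big(|a_k||\eta|-cL\big)+O(r_k^s)<0$$
for large $k$. Since $\delta_{1/r_k}y_k\to\eta$, we can take $V=\mathfrak w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
\begin{proof}
By Theorem \ref{thm:char}, failure is only possible at integers $p\leq p_*$. Fix such an integer $p\geq2$.

\textbf{Step 1}: We construct a graded subalgebra $\mathfrak h\supset\mathfrak w$ for which \eqref{eq:coset} equals $p$. Let $j$ be the least index with $\sum_{i\leq j}i\dim V_i\geq p$. Then $j<s/2$, and we can write
$$p=\sum_{i<j}i\dim V_i+ja-b,\qquad1\leq a\leq\dim V_j,\quad0\leq b<j .$$
Let $V_j'\subset V_j$ have codimension $a$. Let $L$ be a line in $V_b$ if $b\geq1$, and $L=\{0\}$ otherwise. Put
$$\mathfrak h=L\oplus V_j'\oplus V_{j+1}\oplus\dots\oplus V_s .$$
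This is a subalgebra, because $[L,L]=0$ and all other brackets of its summands lie in layers above $j$. The sum in \eqref{eq:coset} equals $p$.

\textbf{Step 2}: Choose the graded basis so that $\mathfrak h=\{\xi_i=0\text{ for all }i\in\mathcal I\}$ for some index set $\mathcal I$. Then $2w_i<s$ for $i\in\mathcal I$. Let $\psi(\xi)=\sum_{i\in\mathcal I}\xi_i^2$. Take a bounded smooth domain that agrees with $\{\xi_n<0\}$ near $0$, and let $\Omega$ be its image under the diffeomorphism $\xi\mapsto\xi+\psi(\xi)e_n$. On any bounded set, for small $r$,
$$\delta_{1/r}(\G\setminus\Omega)=\Big\{\xi_n\geq\sum_{i\in\mathcal I}r^{2w_i-s}\xi_i^2\Big\}.$$
These sets converge to $K=\mathfrak h\cap\{\xi_n\geq0\}$. For a small ball $O$ about $e_n$, \eqref{eq:coset} gives $\kappa(K\cap O)=p$. Theorem \ref{thm:char} shows that \eqref{eq:H} fails.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}
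Below the regularity $C^s$, a Cantor set can survive in the blow-up. We write $\xi'\in\R^m$ for the first layer of $\xi$, in the basis $Z_1,\dots,Z_m$.

\begin{proof}
\textbf{Step 1}: We construct the domain. If $p<m$, choose $\lambda\in(0,1/2)$ with $m\log2/\log(1/\lambda)=m-p$. Let $F\subset[0,1]^m$ be the $m$-th power of the Cantor set generated by $x\mapsto\lambda x$ and $x\mapsto\lambda x+1-\lambda$. If $p=m$, take $F=\{0\}$ and $\lambda=1/2$. In both cases the sets $\lambda^{-k}F$ increase to a closed set $F_\infty$. Counting the cubes of the construction shows that, for fixed $\rho>0$ and small $t$,
\begin{equation}\label{eq:cantor}
ct^p\leq\big|\{v\in\R^m:|v|<\rho,\ \dist(v,F_\infty)<t\}\big|\leq Ct^p .
\end{equation}

Let $\Delta$ be the regularized distance to $F$ \cite[Chapter VI, Theorem 2]{Stein}. It is comparable to $\dist(\cdot,F)$, is smooth off $F$, and satisfies $|\partial^\gamma\Delta|\leq C_\gamma\Delta^{1-|\gamma|}$ there. With $\beta=s-1+\alpha$, the function $\psi=\Delta^\beta$ is therefore locally $C^{s-1,\alpha}$. The shear used in the previous proof gives a bounded $C^{s-1,\alpha}$ domain $\Omega$ that agrees with $\{\xi_n<\psi(\xi')\}$ near $0$.

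\textbf{Step 2}: Blow up at $0$ along $r_k=\lambda^k$. The function $r_k^{-s}\psi(r_k\xi')$ is comparable to $r_k^{\beta-s}\dist(\xi',\lambda^{-k}F)^\beta$. Since $\beta<s$, the limit is
$$K=\{\xi'\in F_\infty,\ \xi_n\geq0\}.$$
The projection $\xi\mapsto\xi'$ is $1$-Lipschitz for $d_\G$, so $d_K(\xi)\geq\dist(\xi',F_\infty)$. Equality holds when $|\xi-e_n|<1/2$ and the right side is small, as one sees by following a straight horizontal segment. By \eqref{eq:cantor}, the bounds \eqref{eq:twosided} hold for the Euclidean balls about $e_n$ of radii $1/4$ and $1/2$. Lemma \ref{lem:obstruction} completes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:distances}]
All estimates are uniform for $x$ near $x_0$ and for $\xi,\eta$ in a fixed bounded set. Choose brackets $Z_{I_1},\dots,Z_{I_n}$ forming a basis of the Lie algebra. As $r\to0$, the maps $t\mapsto\exp(\sum_lt_lX^{x,r}_{I_l})\xi$ converge in $C^1_{\rm loc}$ to diffeomorphisms. The inverse function theorem and \eqref{eq:NSW} give
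\begin{equation}\label{eq:holder}
d^{x,r}(\xi,\eta)\leq C|\xi-\eta|^{1/s}
\end{equation}
when $r$ and $|\xi-\eta|$ are small.

Drive $X^{x,r}$ and $Z$ from the same point with the same control $|a|\leq1$, for a bounded time. By Gr\"onwall's inequality, the two trajectories stay at Euclidean distance $o(1)$, uniformly in the control. In particular, the first one remains in the chart. This proves the inclusion of balls.

Taking a nearly optimal control for $Z$, and closing the final gap with \eqref{eq:holder}, gives $d^{x,r}\leq d_\G+o(1)$. Taking a nearly optimal control for $X^{x,r}$, and using the continuity of $d_\G$, gives the reverse inequality. Finally, for small $r$ the ball $B(x,r)$ lies between the images of $B_\G(0,1/2)$ and $B_\G(0,2)$ under $\Phi_{x,r}$, whose Jacobian is comparable to $r^Q$.
\end{proof}

\end{document}
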